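\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Plurisubharmonicity of logarithmic energy]{A SHORT PROOF OF THE PLURISUBHARMONICITY OF LOGARITHMIC ENERGY ON TEICHM\"ULLER SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(z)$ be the energy of a harmonic map, in a fixed non-trivial homotopy class, from a closed Riemannian manifold to the hyperbolic surface given by a point $z$ of Teichm\"uller space. Kim, Wan and Zhang proved that $\log E$ is strictly plurisubharmonic. We give a short proof, based on the fact that a harmonic Beltrami differential is a closed tangent-valued one-form. Two commutations of derivatives express the second variation of $E$ as a sum of non-negative terms, and the theorem follows from the Cauchy-Schwarz inequality. The same formula shows that $E^p$ is strictly convex along Weil-Petersson geodesics for $p\geq 1/3$.
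\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Teichm\"uller space carries a complex structure and the Weil-Petersson metric, so a function on it can be tested both for plurisubharmonicity and for geodesic convexity. The model example is the length $\ell$ of a closed geodesic. Wolpert \cite{Wol87, Wol08} showed that $\ell$ is Weil-Petersson convex and that $\log\ell$ is strictly plurisubharmonic. Explicit second variation formulas were later found by Wolf \cite{Wolf12} and by Axelsson and Schumacher \cite{AS}.

The energy of harmonic maps extends this example to higher dimensions. When the varying surface is the domain, plurisubharmonicity was studied by Toledo \cite{Toledo}. Here the varying surface is the target. Let $\Sigma$ be a closed oriented surface of genus at least two, $\T$ its Teichm\"uller space, and $\mathcal X_z$ the marked hyperbolic surface given by $z\in\T$. Let $(M,g)$ be a closed Riemannian manifold. We allow several components, of possibly different dimensions. Fix a continuous map $f:M\to\Sigma$, and let $u(z):M\to\mathcal X_z$ be a harmonic map homotopic to $f$. Its energy
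\[
E(z)=\frac12\int_M|du(z)|^2\,dV_g
\]
is a smooth function on $\T$; see Subsection \ref{sub:harmonic}. We assume throughout that $f$ is not null-homotopic on at least one component, so that $E>0$. Otherwise $E\equiv0$ and $\log E$ is not defined.

Yamada \cite{Yamada} studied the Weil-Petersson convexity of $E$. Its complex Hessian was computed by Kim, Wan and Zhang, whose main theorem is the following.

\begin{thm}[\cite{KWZ}]\label{main}
The function $\log E$ is strictly plurisubharmonic on $\T$. Consequently so is $E$.
\end{thm}

Taking for $M$ a disjoint union, or the circle $\mathbb R/\mathbb Z$, for which $E=\ell^2/2$, one gets at once

\begin{cor}[\cite{KWZ, Wol08}]
The logarithm of a finite sum of energy functions, and the logarithm of a geodesic length function, are strictly plurisubharmonic.
\end{cor}

The proof in \cite{KWZ} uses the K\"ahler geometry of the Teichm\"uller curve, including Schumacher's positivity theorem \cite{Sch}. It derives a coupled elliptic system for the variation of $u(z)$, inverts this system, and compares the resulting operator with the Green operator of a Hodge Laplacian. The purpose of this paper is to prove Theorem \ref{main} without any of these steps.

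Our method is as follows. A tangent vector to $\T$ at a surface $X$ is a harmonic Beltrami differential $\mu$, which we regard as an endomorphism of $TX$. It determines a curve $X_{t\mu}$ in $\T$, and we write $E(t)$ for the energy along this curve. Let $u_t$ be the harmonic maps, $u=u_0$, and $W=\p_tu_t|_{t=0}$. Instead of $du_t$ we differentiate the form
\[
\sigma_t=(\Id+t\mu)\,du_t,
\]
using the metric and the connection of the \emph{fixed} surface $X$. Since $\Id$ and $\mu$ are closed one-forms, the second derivative of $\sigma_t$ is an exact form plus a curvature term. This gives the formulas below, in which $\langle\cdot,\cdot\rangle$ is the Hermitian $L^2$-product and $\Delta$ is the Laplace-Beltrami operator of $X$.

\begin{thm}\label{variation}
Let $\mu\neq0$, and let $c$ be the solution of $(2-\Delta)c=2|\mu|^2$ on $X$. Then $c>0$, and
\begin{align}
E'(0)&=\re\langle\mu\,du,du\rangle,\label{first}\\
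E''(0)&=\|\n W+\mu\,du\|^2+\|W\wedge du\|^2+\int_M(c\circ u)|du|^2\,dV_g.\label{second}
\end{align}
\end{thm}

The field $W$ never has to be computed. As $u$ is harmonic, $\n W$ is orthogonal to $du$, so the first term of \eqref{second} is at least $|\langle\mu\,du,du\rangle|^2/\|du\|^2$. Adding the estimates for $\mu$ and $\sqrt{-1}\mu$ gives Theorem \ref{main}, with the same lower bound for the complex Hessian as in \cite{KWZ}.

Formula \eqref{second} also applies to geodesic convexity. In \cite{KWZ}, where Yamada's proof of the convexity of $E$ is corrected, $E^p$ is shown to be convex for $p\geq5/6$. We lower the exponent.

\begin{thm}\label{convex}
For every $p\geq1/3$, the function $E^p$ is strictly convex along Weil-Petersson geodesics.
\end{thm}

Several ingredients come from earlier work. The expansion of the hyperbolic metric in Lemma \ref{metric} is due, in equivalent forms, to Ahlfors \cite{Ahl}, Wolpert \cite{Wol86} and Wolf \cite{Wolf89}. We reprove it with the formula for the curvature of a metric deformed by a Codazzi tensor, which is familiar from Labourie \cite{Lab} and Krasnov-Schlenker \cite{KS}. For a closed geodesic, \eqref{second} is a form of Wolf's Hessian formula \cite{Wolf12}, which Kajigaya and Tanaka \cite{KT} extended to graphs. The idea of obtaining the logarithm by projecting onto $du$ is taken from \cite{KWZ}. What we add is the use of $\sigma_t$, which yields \eqref{second} directly in every dimension.

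Section \ref{sec:prelim} collects the standard facts that we need. Section \ref{sec:var} contains the proofs of Theorems \ref{variation} and \ref{main}, and Section \ref{sec:convex} that of Theorem \ref{convex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic Beltrami differentials}

Fix a point $X$ of $\T$, with hyperbolic metric $\Phi=\rho|dv|^2$ in a local holomorphic coordinate $v$. We view the real tangent bundle $TX$ as a complex line bundle, with Hermitian product
\[
(\xi,\zeta)=\rho\,dv(\xi)\,\overline{dv(\zeta)},\qquad \re(\xi,\zeta)=\Phi(\xi,\zeta).
\]
The Levi-Civita connection $\n$ is complex linear, preserves this product, and has connection form $\p\log\rho$ in the frame $\p_v$. Since the Gauss curvature is $-1$, the tensor $R(\xi,\zeta)=[\n_\xi,\n_\zeta]-\n_{[\xi,\zeta]}$ satisfies
\begin{equation}\label{curv}
\re\big(R(\xi,\zeta)\xi,\zeta\big)=|\xi\wedge\zeta|^2:=|\xi|^2|\zeta|^2-\Phi(\xi,\zeta)^2 .
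\end{equation}
The operator $2-\Delta$ is invertible on $C^\infty(X)$. By the strong maximum principle, a function $b$ with $(2-\Delta)b\geq0$ is either everywhere positive or identically zero.

A harmonic Beltrami differential is a tensor
\[
\mu=\frac{\bar q}{\rho}\,d\bar v\otimes\p_v ,
\]
where $q\,dv^2$ is a holomorphic quadratic differential. It is a $TX$-valued one-form, that is, a real endomorphism of $TX$. It is antilinear, and $|\mu\xi|=|\mu||\xi|$ with $|\mu|=|q|/\rho$. For small $\mu$, let $X_\mu$ be the conformal structure of the metric
\[
|(\Id+\mu)\,\cdot\,|^2=\rho\,\big|dv+(\bar q/\rho)\,d\bar v\big|^2 .
\]
The map $\mu\mapsto X_\mu$ is a holomorphic chart of $\T$ centered at $X$, the Bers chart. The hyperbolic metric of $X_\mu$, as a tensor on the underlying surface, depends smoothly on $\mu$; see \cite{Ahl, AB}.

\begin{lemma}\label{closed}
The $TX$-valued one-forms $\Id$ and $\mu$ are $d^\n$-closed. Hence every smooth map $u(s,t)$ into $X$ satisfies
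\[
\n_t\p_su=\n_s\p_tu,\qquad \n_t(\mu\,\p_su)=\n_s(\mu\,\p_tu).
\]
\end{lemma}

\begin{proof}
The form $d^\n\Id$ is the torsion of $\n$, which is zero. Next,
\[
d^\n\mu=\Big(\p_v\frac{\bar q}{\rho}+\frac{\bar q}{\rho}\,\p_v\log\rho\Big)dv\wedge d\bar v\otimes\p_v
=\frac{\p_v\bar q}{\rho}\,dv\wedge d\bar v\otimes\p_v=0 .
\]
Pull back these two equations by $u$ and evaluate on $(\p_t,\p_s)$.
\end{proof}

\subsection{Harmonic maps}\label{sub:harmonic}

Let $u:M\to X$ be smooth and let $\{e_i\}$ be a local orthonormal frame of $M$. For one-forms with values in $u^*TX$, and for a section $Y$ of $u^*TX$, we put
\[
\langle\alpha,\beta\rangle=\int_M\sum_i\big(\alpha(e_i),\beta(e_i)\big)\,dV_g,\qquad
\|Y\wedge du\|^2=\int_M\sum_i|Y\wedge du(e_i)|^2\,dV_g .
\]
The energy of $u$ is $\frac12\|du\|^2$. The map is harmonic if $\sum_i(\n_{e_i}du)(e_i)=0$. Integration by parts then gives
\begin{equation}\label{harm}
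\langle\n Y,du\rangle=0\quad\text{for every section $Y$ of $u^*TX$}.
\end{equation}
Note that both the real and the imaginary part vanish.

The function $E$ is well defined and smooth because of the following classical results.

\begin{thm}[\cite{ES, Hartman, EL}]
Let $M$ be connected, and let $\Phi_s$ be a smooth family of hyperbolic metrics on $\Sigma$. For each $s$ there is a harmonic map $u_s:M\to(\Sigma,\Phi_s)$ homotopic to $f$, and all such maps have the same energy. If $f_*\pi_1(M)$ is neither trivial nor infinite cyclic, then $u_s$ is unique and $(s,x)\mapsto u_s(x)$ is smooth.
\end{thm}

In the two excluded cases a smooth family can be written down. If $f_*\pi_1(M)$ is trivial, take a constant map. If it is infinite cyclic, then $f$ is homotopic to $\gamma\circ k$, where $\gamma$ is an essential closed curve and $k:M\to\mathbb R/\mathbb Z$ is harmonic. Let $\gamma_s$ be the constant speed $\Phi_s$-geodesic homotopic to $\gamma$. It can be parametrized smoothly in $s$, locally, because the axis of a hyperbolic isometry depends smoothly on the isometry. Then $u_s=\gamma_s\circ k$ is harmonic. Working on each component of $M$, we may thus always take the harmonic maps to form, locally in $s$, a smooth family.

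\section{Variations of the energy}\label{sec:var}

Fix $X$ and a harmonic Beltrami differential $\mu\neq0$. For small real $t$ put
\[
\theta_t=\Id+t\mu,\qquad h_t=\Phi(\theta_t\,\cdot\,,\theta_t\,\cdot\,).
\]
The hyperbolic metric of $X_{t\mu}$ has the form $\Phi_t=e^{2w_t}h_t$, where $w_t$ is smooth in $t$ and $w_0=0$.

\subsection{Variation of the metric}

\begin{lemma}\label{metric}
The solution $c$ of $(2-\Delta)c=2|\mu|^2$ is positive, and
\[
e^{2w_t}=1+t^2c+O(t^3)\quad\text{uniformly on $X$}.
\]
\end{lemma}

\begin{proof}
Positivity follows from the strong maximum principle. The connection $\theta_t^{-1}\circ\n\circ\theta_t$ preserves $h_t$, and it is torsion free because $d^\n\theta_t=0$. So it is the Levi-Civita connection of $h_t$, and therefore $h_t$ and $\Phi$ have the same curvature form: $K_{h_t}dA_{h_t}=-dA_\Phi$. Since $\det\theta_t=1-t^2|\mu|^2$, we get $K_{h_t}=-(1-t^2|\mu|^2)^{-1}$. The condition that $e^{2w_t}h_t$ has curvature $-1$ thus reads
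\[
\Delta_{h_t}w_t=e^{2w_t}-\frac1{1-t^2|\mu|^2}.
\]
Differentiating at $t=0$ gives $\Delta\dot w=2\dot w$, so $\dot w=0$. Differentiating twice gives $\Delta\ddot w=2\ddot w-2|\mu|^2$, so $\ddot w=c$.
\end{proof}

\subsection{The first and the second variation}

\begin{proof}[Proof of Theorem \ref{variation}]
Let $u_t:M\to(\Sigma,\Phi_t)$ be a smooth family of harmonic maps homotopic to $f$, and put
\[
\sigma_t=\theta_t\,du_t,\qquad \eta_t=\theta_t\,\p_tu_t .
\]
Then $\sigma_0=du$ and $\eta_0=W$. All norms and covariant derivatives below are those of the fixed metric $\Phi$, pulled back by $(t,x)\mapsto u_t(x)$. By Lemma \ref{metric},
\begin{equation}\label{split}
E(t)=\frac12\int_M e^{2w_t\circ u_t}|\sigma_t|^2\,dV_g
=\frac12\|\sigma_t\|^2+\frac{t^2}2\int_M(c\circ u)|du|^2\,dV_g+O(t^3).
\end{equation}

Let $x^i$ be local coordinates on $M$, so that $\sigma_t(\p_i)=\p_iu_t+t\mu\,\p_iu_t$. Lemma \ref{closed} gives
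\[
\n_t\sigma_t(\p_i)=\n_i\p_tu_t+t\,\n_i(\mu\,\p_tu_t)+\mu\,\p_iu_t=\n_i\eta_t+\mu\,\p_iu_t .
\]
Differentiate again, commute $\n_t$ with $\n_i$, and apply Lemma \ref{closed} to the last term:
\[
\n_t\n_t\sigma_t(\p_i)=\n_i\big(\n_t\eta_t+\mu\,\p_tu_t\big)+R(\p_tu_t,\p_iu_t)\eta_t .
\]
Thus, at $t=0$,
\[
\n_t\sigma=\n W+\mu\,du,\qquad \n_t\n_t\sigma=\n Y+R(W,du)W,
\]
where $Y=\n_t\eta_t|_{t=0}+\mu W$ is a section of $u^*TX$. By \eqref{harm}, the terms $\n W$ and $\n Y$ are orthogonal to $\sigma_0=du$. Using \eqref{curv} we obtain, at $t=0$,
\begin{align*}
\frac{d}{dt}\,\frac12\|\sigma_t\|^2&=\re\langle\n_t\sigma,du\rangle=\re\langle\mu\,du,du\rangle,\\
\frac{d^2}{dt^2}\,\frac12\|\sigma_t\|^2&=\|\n_t\sigma\|^2+\re\langle\n_t\n_t\sigma,du\rangle
=\|\n W+\mu\,du\|^2+\|W\wedge du\|^2 .
\end{align*}
Together with \eqref{split}, these are \eqref{first} and \eqref{second}.
\end{proof}

\subsection{Strict plurisubharmonicity}

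\begin{proof}[Proof of Theorem \ref{main}]
Write $E=E(0)=\frac12\|du\|^2$ and
\[
Q=\langle\mu\,du,du\rangle\in\mathbb C,\qquad C=\int_M(c\circ u)|du|^2\,dV_g>0 .
\]
By \eqref{harm} we have $Q=\langle\n W+\mu\,du,du\rangle$, so the Cauchy-Schwarz inequality gives $|Q|^2\leq2E\,\|\n W+\mu\,du\|^2$. By Theorem \ref{variation},
\begin{equation}\label{key}
E'(0)=\re Q,\qquad E''(0)\geq\frac{|Q|^2}{2E}+C .
\end{equation}
Therefore
\[
(\log E)''(0)\geq\frac CE+\frac{|Q|^2-2(\re Q)^2}{2E^2}=\frac CE-\frac{\re(Q^2)}{2E^2}.
\]
Replacing $\mu$ by $\sqrt{-1}\mu$ leaves $C$ unchanged and changes the sign of $Q^2$. The left sides for $\mu$ and for $\sqrt{-1}\mu$ add up to the Euclidean Laplacian at $0$ of the function $z\mapsto\log E(X_{z\mu})$ of one complex variable. Hence
\[
\frac{\p^2}{\p z\,\p\bar z}\Big|_{z=0}\log E(X_{z\mu})\geq\frac{C}{2E}
=\frac1{\|du\|^2}\int_M(c\circ u)|du|^2\,dV_g>0 .
\]
The disc $z\mapsto X_{z\mu}$ is holomorphic, and $X$ and $\mu\neq0$ were arbitrary. So $\log E$ is strictly plurisubharmonic. The assertion on $E$ follows from
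$E_{z\bar z}=E\big((\log E)_{z\bar z}+|(\log E)_z|^2\big)$.
\end{proof}

\section{Convexity along Weil-Petersson geodesics}\label{sec:convex}

We keep the notation of Section \ref{sec:var}. The next lemma is the strict form of \cite[Lemma 5.1]{Wolf12}, and the argument is Wolf's.

\begin{lemma}\label{third}
We have $c>|\mu|^2/3$ everywhere on $X$.
\end{lemma}

\begin{proof}
Away from the zeros of $q$ we have $\Delta\log|\mu|^2=-2\Delta\log\rho=-4$. Hence $\Delta|\mu|^2\geq-4|\mu|^2$ there, and by continuity on all of $X$. The function $b=c-|\mu|^2/3$ therefore satisfies
\[
(2-\Delta)b=\tfrac13\big(4|\mu|^2+\Delta|\mu|^2\big)\geq0 .
\]
Since the genus is at least two, $q$ has a zero, and there $b=c>0$. By the strong maximum principle, $b>0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Ahlfors \cite{Ahl} proved that the first derivatives of the Weil-Petersson metric vanish at the origin of the Bers chart. So the Weil-Petersson Hessian of $E^p$ at $X$, in the direction $\mu$, equals $(E^p)''(0)$. By the Cauchy-Schwarz inequality and Lemma \ref{third},
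\[
|Q|^2\leq\|du\|^2\,\|\mu\,du\|^2<6EC .
\]
Then \eqref{key} gives
\[
E\,E''(0)>\Big(\frac12+\frac16\Big)|Q|^2\geq\frac23\,E'(0)^2 .
\]
For $p\geq1/3$ it follows that
\[
(E^p)''(0)=pE^{p-2}\big(E\,E''(0)-(1-p)E'(0)^2\big)>0 .\qedhere
\]
\end{proof}

For $M=\mathbb R/\mathbb Z$ this recovers the convexity of $\ell^{2/3}$ in \cite{Wolf12}. In that case even $\ell^{1/2}$ is convex \cite{Wol08}, and we do not claim that the exponent $1/3$ is optimal.

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. \textbf{74} (1961), 171--191.

\bibitem{AB} L. V. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem{AS} R. Axelsson and G. Schumacher, \emph{Variation of geodesic length functions in families of K\"ahler-Einstein manifolds and applications to Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 91--106.

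\bibitem{EL} J. Eells and L. Lemaire, \emph{Deformations of metrics and associated harmonic maps}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 33--45.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{Hartman} P. Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math. \textbf{19} (1967), 673--687.

\bibitem{KT} T. Kajigaya and R. Tanaka, \emph{Uniformizing surfaces via discrete harmonic maps}, arXiv:1905.05427.

\bibitem{KWZ} I. Kim, X. Wan and G. Zhang, \emph{Plurisubharmonicity and geodesic convexity of energy function on Teichm\"uller space}, arXiv:1809.00255.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata \textbf{126} (2007), 187--254.

\bibitem{Lab} F. Labourie, \emph{Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures}, J. London Math. Soc. \textbf{45} (1992), 549--565.

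\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem{Toledo} D. Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. \textbf{22} (2012), 1015--1032.

\bibitem{Wolf89} M. Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989), 449--479.

\bibitem{Wolf12} M. Wolf, \emph{The Weil-Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), 129--169.

\bibitem{Wol86} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem{Wol87} S. A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

\bibitem{Wol08} S. A. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. \textbf{79} (2008), 277--334.

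\bibitem{Yamada} S. Yamada, \emph{Weil-Petersson convexity of the energy functional on classical and universal Teichm\"uller spaces}, J. Differential Geom. \textbf{51} (1999), 35--96.

\end{thebibliography}

\end{document}
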